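\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}_\phi}
\newcommand{\Aop}{\mathcal{A}_\phi^{\mathrm{op}}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Cl}{\mathbb{C}\ell_1}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\End}{End}
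\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}

\title{A direct proof of the bulk-edge correspondence\\
for the quantum Hall effect in Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourne, Carey and Rennie showed that the spectral triple of the discrete
quantum Hall effect is, up to sign and unitary equivalence, the unbounded
Kasparov product of the Toeplitz extension with a spectral triple on the edge.
We give a short proof from the definition of the product. The extension is
represented on a module of operators from the edge Hilbert space to the bulk
Hilbert space, so that the unitary equivalence is the evaluation map. The
product is then identified by one limit and one anticommutator of $2\times2$
matrices. The theorems of Kucerovsky and of Kaad and Lesch are not needed.
\end{abstract}

\noindent
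Keywords: bulk-edge correspondence, Kasparov product, Toeplitz extension,
rotation algebra.\\
Mathematics subject classification: Primary 19K35, Secondary 81V70.

\section{Introduction}

This letter concerns the equality of the bulk and edge conductances in the
tight-binding model of the integer quantum Hall effect~\cite{EG02,KRS02}.
The bulk conductance is an index pairing with a class in the $K$-homology of
the rotation algebra $\A$~\cite{BES94}. Bourne, Carey and Rennie~\cite{BCR15}
traced the equality to a factorisation of the spectral triple that represents
this class. One factor describes the Toeplitz extension of $\A$, and the other
lives on the edge. Our purpose is to give an elementary proof of their theorem.

The proof in~\cite{BCR15} builds a Hilbert module from a singular trace and
identifies the product by a theorem of Kaad and
Lesch~\cite[Theorem 7.5]{KL13}. Gabriel and Grensing~\cite{GG13} adapt the same
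theorem to generalised crossed products. The simplest complete proof we know
of is that of Bourne, Kellendonk and Rennie~\cite{BKR17}, which covers all
dimensions. It uses the module of a conditional expectation and checks the
hypotheses of Kucerovsky's theorem~\cite{Kuc97}. The recent treatment of curved
boundaries by Martinian and Stoiber~\cite{MS26} also uses Kucerovsky's theorem.
In each case a general analytic result takes care of the passage from unbounded
operators to the bounded ones by which the Kasparov product is defined.

For the quantum Hall effect no such result is needed. We use two observations.
\begin{enumerate}
\item Let $\iota:\ell^2(\Z)\to\ell^2(\Z^2)$ be the inclusion of the edge in the
lattice. The module of the extension is the norm closure of $\A\iota$. Its
elements are operators, the algebras act by composition, and its tensor product
with $\ell^2(\Z)$ is identified with $\ell^2(\Z^2)$ by
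$z\otimes\lambda\mapsto z\lambda$.
\item In this picture the bounded transforms of the product and of its two
factors are multiplication by $f(m,n)$, $f(0,n)$ and $f(m,0)$, for a single
$2\times2$ matrix function $f$ on $\Z^2$. The two conditions that define a
Kasparov product can be read off from $f$.
\end{enumerate}

The theorem is that of~\cite{BCR15}, and our contribution is the proof.
Realising a Hilbert module as a space of operators is a standard
device~\cite{Mur97}, and our module is isomorphic to the one used
in~\cite{BCR15,GG13,BKR17}. We take the definition of the product from Connes
and Skandalis~\cite{CS84}, and verify it in the spirit of the classical
treatment of external products~\cite{BJ83,HR00}.

The underlying identity of $K$-homology classes was stated earlier, with other
conventions, by Hadfield~\cite{Had01}, who also worked with bounded modules and
the Connes--Skandalis formalism. The argument in the arXiv version
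of~\cite{Had01} starts a homotopy at the operator $\sgn(n)$ times a Pauli
matrix. That operator has a non-compact commutator with the shift in $n$, so it
does not define a Fredholm module, and we do not use that argument.

\subsection{Statement of the main result}

Let $B=C^*(\hU)$ be the algebra of translations along the edge. Let
$\beta=(\A,Z_B,N)$ be the unbounded Kasparov module of the Toeplitz extension,
and let $\Delta=(B,\ell^2(\Z),M)$ be the edge spectral triple. All of these are
defined in Section~\ref{sec:module}. The following result is proved as
Theorem~\ref{thm:main}.

\begin{thm*}
The unbounded product of $\beta$ and $\Delta$ is a spectral triple representing
$[\beta]\hot_B[\Delta]$. An explicit unitary carries it to the negative of the
bulk quantum Hall spectral triple.
\end{thm*}

As in~\cite{BCR15}, the flux is arbitrary, the equivalence holds for the
unbounded operators themselves, and it respects the commuting actions of $\A$
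and $\Aop$. We quote only the results that give the statement its meaning.
These are the Pimsner--Voiculescu sequence and the class it determines, the
bounded transform, and the fact that the Kasparov product is well defined.

Section~\ref{sec:module} constructs $\beta$, and Section~\ref{sec:product}
proves the theorem. The Appendix checks that $\beta$ is the module that
\cite{BCR15} obtains from a singular trace.

\section{The Toeplitz extension as a module of operators}\label{sec:module}

\subsection{The lattice model and its exact sequence}

Fix a flux $\phi\in\R$ and put $\omega=e^{2\pi i\phi}$. We write $e_m$ and
$e_{m,n}$ for the standard bases of $\ell^2(\Z)$ and $\ell^2(\Z^2)$. The model
is built from the unitaries
\begin{align*}
\hU e_{m,n}&=e_{m+1,n}, & \hV e_{m,n}&=\omega^{-m}e_{m,n+1},\\
U e_{m,n}&=\omega^{-n}e_{m+1,n}, & V e_{m,n}&=e_{m,n+1}.
\end{align*}
The first pair satisfies $\hU\hV=\omega\hV\hU$ and generates the rotation
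algebra $\A$. The second pair commutes with the first and generates a copy of
$\Aop$. Since $\hU$ is the bilateral shift on each row of the lattice, the
algebra $B=C^*(\hU)\cong C(S^1)$ also acts faithfully on $\ell^2(\Z)$, by
$\hU e_m=e_{m+1}$.

The position operators are $Me_m=me_m$, $X_1e_{m,n}=me_{m,n}$ and
$X_2e_{m,n}=ne_{m,n}$. We use the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and usually omit the tensor sign in front of them. The \emph{edge triple} is
the odd triple $\Delta=(B,\ell^2(\Z),M)$, and the \emph{bulk triple} is the even
triple
\begin{equation}\label{eq:bulk}
\big(\A\otimes\Aop,\ \ell^2(\Z^2)\otimes\C^2,\ X,\ \sigma_3\big),\qquad
X=X_1\sigma_1+X_2\sigma_2=\begin{pmatrix}0&X_1-iX_2\\X_1+iX_2&0\end{pmatrix}.
\end{equation}
Both are spectral triples. Indeed, $M$ and $X$ are direct sums of self-adjoint
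matrices with squares $m^2$ and $m^2+n^2$, so they are self-adjoint with compact
resolvent, and the finitely supported sequences form a core. Each generator
moves the basis vectors by one lattice step, up to phases, so its commutator
with $M$ or $X$ is bounded. We take the polynomials in the generators as dense
subalgebras. Rapidly decaying series serve equally well, since the commutator
with a monomial grows at most linearly in its exponents.

Let $S$ be the unilateral shift on $\ell^2(\N)$, and let $E_{jk}$, $j,k\geq0$,
be the matrix units of $\calK=\calK(\ell^2(\N))$.

\begin{prop}[{\cite[\S2]{PV80}}]
Let $\calT$ be the $C^*$-algebra generated by $u=\hU\otimes1$ and
$v=\hV\otimes S$. There is an exact sequence
\begin{equation}\label{eq:PV}
0\to B\otimes\calK\xrightarrow{\ \psi\ }\calT\xrightarrow{\ q\ }\A\to0,
\end{equation}
where $q(u)=\hU$, $q(v)=\hV$ and
$\psi(b\otimes E_{jk})=v^j(b\otimes E_{00})(v^*)^k$.
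\end{prop}

We also fix our terms from Kasparov theory, following~\cite{Bla98}. For unital
$A$, an unbounded Kasparov module $(A,E_B,D)$ consists of a countably generated
Hilbert $B$-module $E$, a unital adjointable action of $A$, and a self-adjoint
regular operator $D$. The resolvent of $D$ must lie in the compact
endomorphisms $\End_B^0(E)$, and $D$ must have bounded commutators with a dense
$*$-subalgebra of $A$. The class of the module is that of its bounded transform
$F_D=D(1+D^2)^{-1/2}$~\cite{BJ83}. The \emph{negative} of an even module with
operator $D$ and grading $\gamma$ has operator $-D$ and grading $-\gamma$, and
represents the inverse class.

\begin{defn}[{\cite[Appendix A]{CS84}, \cite[\S18.4]{Bla98}}]\label{def:product}
Let $A$ and $C$ be separable graded $C^*$-algebras. Let $(E_1,F_1)$ be a bounded
Kasparov $A$-$C$-module and $(E_2,F_2)$ a bounded Kasparov $C$-$\C$-module, with
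$F_1$ and $F_2$ self-adjoint. Put $E=E_1\hot_CE_2$, and for $x\in E_1$ define
$T_x:E_2\to E$ by $T_x\xi=x\otimes\xi$. A Kasparov $A$-$\C$-module $(E,F)$ with
$F=F^*$ is a \emph{Kasparov product} of the two if
\begin{enumerate}
\item[(i)] $FT_x-(-1)^{\deg x}T_xF_2$ is compact for every homogeneous
$x\in E_1$;
\item[(ii)] $a\big((F_1\hot1)F+F(F_1\hot1)\big)a^*\geq0$ modulo compact
operators, for every $a\in A$.
\end{enumerate}
\end{defn}

The usual companion of (i) for $T_x^*$ follows by taking adjoints. Such an $F$
exists and is unique up to operator homotopy, and its class is by definition
the product of the two classes~\cite[Theorem 12]{Ska84}.

\subsection{Building the module from the edge}

Let $\iota:\ell^2(\Z)\to\ell^2(\Z^2)$ be the isometry $\iota e_m=e_{m,0}$, and
put
\[
z_n=\hV^n\iota,\qquad\text{so that}\qquad z_ne_m=\omega^{-mn}e_{m,n}.
\]
Thus $z_n$ is an isometry onto the $n$-th row of the lattice. On basis vectors
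we read off
\begin{equation}\label{eq:rel}
z_k^*z_n=\delta_{k,n},\qquad \hV z_n=z_{n+1},\qquad \hU z_n=\omega^nz_n\hU,
\qquad X_1z_n=z_nM,\qquad X_2z_n=nz_n.
\end{equation}
Let $Z$ be the closure of $\A\iota$ in the operator norm. Since
$\hV^n\hU^m\iota=z_n\hU^m$, the linear span $\calZ$ of the operators $z_n\hU^m$
is dense in $Z$.

\begin{prop}\label{prop:beta}
Let $\A$ and $B$ act on $Z$ by left and right composition, put $(y|z)_B=y^*z$,
and let $N$ be the closure of the operator $z_nb\mapsto nz_nb$ on $\calZ$. Then
$\beta=(\A,Z_B,N)$ is an odd unbounded Kasparov module.
\end{prop}

\begin{proof}
By \eqref{eq:rel} the inner product takes values in $B$, and its norm
$\|z^*z\|^{1/2}$ is the operator norm. So $Z$ is a Hilbert $B$-module with
orthonormal basis $(z_n)_{n\in\Z}$. The action of $\A$ is adjointable because
$(ay)^*z=y^*(a^*z)$. The operator $N$ is real and diagonal in this basis, and
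\[
(N\pm i)^{-1}=\sum_{n\in\Z}(n\pm i)^{-1}z_nz_n^*.
\]
The $z_nz_n^*$ are mutually orthogonal rank-one projections of $Z$, so the sum
converges in norm. Hence $N$ is self-adjoint and regular, with compact
resolvent. Finally, \eqref{eq:rel} gives $[N,\hU]=0$ and $[N,\hV]=\hV$ on the
core $\calZ$, which is invariant under $\hU^{\pm1}$ and $\hV^{\pm1}$.
\end{proof}

\subsection{Identifying the extension class}

Let $P=\chi_{[0,\infty)}(N)$. Kasparov's isomorphism between $KK^1$ and the
group of invertible extensions sends $[\beta]$ to the extension with Busby
invariant $a\mapsto PaP$ modulo $\End_B^0(PZ)$; see~\cite[\S7]{Kas80}.

\begin{prop}\label{prop:ext}
The module $\beta$ represents the class of \eqref{eq:PV} in $KK^1(\A,B)$.
\end{prop}

\begin{proof}
The module $PZ$ has orthonormal basis $(z_j)_{j\geq0}$, so
$b\otimes E_{jk}\mapsto z_jbz_k^*$ identifies $B\otimes\calK$ with
$\End_B^0(PZ)$. Since $uv=\omega vu$, we have
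\[
u\,\psi(b\otimes E_{jk})=\psi(\omega^j\hU b\otimes E_{jk}),\qquad
v\,\psi(b\otimes E_{jk})=\psi(b\otimes E_{j+1,k}).
\]
By \eqref{eq:rel}, the same formulas describe the actions of $P\hU P$ and
$P\hV P$ on $z_jbz_k^*$. Thus $u$ and $v$ define the multipliers $P\hU P$ and
$P\hV P$ of the ideal. The two Busby invariants agree on $\hU$ and $\hV$, and
are therefore equal.
\end{proof}

\section{The factorisation of the bulk triple}\label{sec:product}

\subsection{Overview and conventions}

Put $\calH=Z\otimes_B\ell^2(\Z)$. As in~\cite{BCR15}, we lift $M$ to $\calH$
with the connection $\nabla(z_nb)=z_n\otimes\delta(b)$ on $\calZ$, where the
one-form $\delta(b)$ acts as $[M,b]$. For a polynomial $b$ in $\hU^{\pm1}$ and
a finitely supported $\lambda$, this means that
\begin{equation}\label{eq:lift}
(1\otimes_\nabla M)(z_nb\otimes\lambda)
=z_nb\otimes M\lambda+z_n\otimes[M,b]\lambda=z_n\otimes Mb\lambda.
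\end{equation}
The \emph{unbounded product} of $\beta$ and $\Delta$ is
\begin{equation}\label{eq:product}
\big(\A,\ \calH\otimes\C^2,\ D,\ \sigma_3\big),\qquad
D=(N\otimes1)\sigma_1+(1\otimes_\nabla M)\sigma_2.
\end{equation}
These operators are first defined on finite sums of the vectors
$z_n\otimes e_m$, tensored with $\C^2$ where appropriate, and then closed. The
second algebra $\Aop$ acts on $\calH$ by
\begin{equation}\label{eq:op}
U(z_n\otimes e_m)=z_n\otimes e_{m+1},\qquad
V(z_n\otimes e_m)=\omega^mz_{n+1}\otimes e_m.
\end{equation}
Lemma~\ref{lem:eval} shows that this is a representation commuting with $\A$.

The sign of a product of two odd classes depends on a Clifford convention. Let
$\Cl$ be the algebra generated by an odd self-adjoint unitary $\epsilon$. We
regard $[\beta]$ and $[\Delta]$ as elements of $KK(\A,B\otimes\Cl)$ and
$KK(B\otimes\Cl,\C)$, represented by
\begin{equation}\label{eq:factors}
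(E_1,F_1)=(Z\otimes\Cl,\ F_N\otimes\epsilon),\qquad
(E_2,F_2)=(\ell^2(\Z)\otimes\C^2,\ F_M\otimes\sigma_2).
\end{equation}
Here $\C^2$ is graded by $\sigma_3$, and $\epsilon$ acts on it as $\sigma_1$.
This attaches $\sigma_1$ to the first factor and $\sigma_2$ to the second, in
agreement with the Appendix of~\cite{BCR15}.

We first move \eqref{eq:product} to the lattice, and there check that it
represents the product of the modules \eqref{eq:factors}. A constant
$2\times2$ matrix then turns it into the negative of \eqref{eq:bulk}.

\subsection{The proof}

\subsubsection{The product on the lattice}

\begin{lemma}\label{lem:eval}
Evaluation, $\varrho(z\otimes\lambda)=z\lambda$, defines a unitary
$\varrho:\calH\to\ell^2(\Z^2)$. It intertwines the actions of $\A$ and of
$\Aop$, and
\[
\varrho(1\otimes_\nabla M)\varrho^*=X_1,\qquad
\varrho(N\otimes1)\varrho^*=X_2,\qquad
(\varrho\otimes1)D(\varrho\otimes1)^*=X_2\sigma_1+X_1\sigma_2.
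\]
\end{lemma}

\begin{proof}
The map is isometric because
$\langle y\otimes\mu,z\otimes\lambda\rangle=\langle\mu,y^*z\lambda\rangle
=\langle y\mu,z\lambda\rangle$. It is onto because
$\varrho(z_n\otimes e_m)=\omega^{-mn}e_{m,n}$, and this formula also turns
\eqref{eq:op} into the operators $U$ and $V$ on the lattice. It intertwines
$\A$ because $(az)\lambda=a(z\lambda)$. By \eqref{eq:lift}, the vector
$z_n\otimes e_m$ is an eigenvector of $1\otimes_\nabla M$ and $N\otimes1$, with
eigenvalues $m$ and $n$. So the three identities hold on finitely supported
sequences. These form a core for each operator on the right, and the identities
pass to the closures.
\end{proof}

\begin{lemma}\label{lem:product}
The unbounded product \eqref{eq:product} is a spectral triple, and its bounded
transform is a Kasparov product of the modules \eqref{eq:factors}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eval} we may take $D=X_2\sigma_1+X_1\sigma_2$ on
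$\ell^2(\Z^2)\otimes\C^2$. This is a spectral triple for the same reasons as
\eqref{eq:bulk}. The same lemma identifies $E_1\hot_{B\otimes\Cl}E_2$ with
$\ell^2(\Z^2)\otimes\C^2$, graded by $\sigma_3$, through
\[
(z\otimes c)\otimes(\lambda\otimes\xi)\mapsto z\lambda\otimes c\,\xi.
\]
Under this identification $T_{z\otimes c}$ is the operator $z\otimes c$ itself.
Set
\[
f(m,n)=\frac{n\sigma_1+m\sigma_2}{\sqrt{1+m^2+n^2}}.
\]
Then $F=F_D$ is multiplication by $f(m,n)$, the operator $F_1\hot1$ is
multiplication by $f(0,n)$, and $F_2$ is multiplication by $f(m,0)$ on
$\ell^2(\Z)\otimes\C^2$. We check the two conditions of
Definition~\ref{def:product}.

(i) Fix $n$. Since $z_ne_m$ is a multiple of $e_{m,n}$,
\[
F(z_n\otimes1)-(z_n\otimes1)F_2=(z_n\otimes1)\,G_n,
\]
where $G_n$ is multiplication by $m\mapsto f(m,n)-f(m,0)$. Both $f(m,n)$ and
$f(m,0)$ tend to $\pm\sigma_2$ as $m\to\pm\infty$, so $G_n$ is compact. This
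proves (i) for $x=z_n\otimes1$. These elements generate $E_1$ as a Hilbert
module. For homogeneous $g\in B\otimes\Cl$ we have $T_{xg}=T_xg$, and
$F_2g-(-1)^{\deg g}gF_2$ is compact. As $\|T_x\|\leq\|x\|$, condition (i)
follows for all homogeneous $x$.

(ii) Since $\sigma_1$ and $\sigma_2$ anticommute, $(F_1\hot1)F+F(F_1\hot1)$ is
multiplication by
\[
f(0,n)f(m,n)+f(m,n)f(0,n)=\frac{2n^2}{\sqrt{1+n^2}\,\sqrt{1+m^2+n^2}}\geq0.
\qedhere
\]
\end{proof}

\begin{remark}
That $F$ defines a Kasparov module is a case of~\cite{BJ83}, but it too can be
read off from $f$. The operators $1-F^2$, $\hU^*F\hU-F$ and $\hV^*F\hV-F$ are
multiplication by
\[
(1+m^2+n^2)^{-1},\qquad f(m+1,n)-f(m,n),\qquad f(m,n+1)-f(m,n).
\]
All three vanish at infinity, the last two because the gradient of $f$ on
$\R^2$ does.
\end{remark}

\subsubsection{Equivalence with the bulk triple}

\begin{thm}\label{thm:main}
Let $\varrho$ be the evaluation map, so that
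$\varrho(z_n\hU^m\otimes e_j)=e^{-2\pi i\phi(j+m)n}e_{j+m,n}$.
\begin{enumerate}
\item The unitary $\varrho\otimes1$ is an equivalence of spectral triples from
\[
\left(\A\otimes\Aop,\ \calH\otimes\C^2,\
\begin{pmatrix}0&1\otimes_\nabla M-iN\otimes1\\
1\otimes_\nabla M+iN\otimes1&0\end{pmatrix},\ \sigma_3\right)
\]
to the bulk triple \eqref{eq:bulk}.
\item The unbounded product \eqref{eq:product} represents
$[\beta]\hot_B[\Delta]$. With $w=(\sigma_1-\sigma_2)/\sqrt2$, the unitary
$\varrho\otimes w$ carries it to the negative of the bulk triple, and
intertwines the actions of both $\A$ and $\Aop$.
\end{enumerate}
In particular, if $[X]\in KK(\A,\C)$ is the class of the bulk triple restricted
to $\A$, then
\[
[\beta]\hot_B[\Delta]=-[X].
\]
\end{thm}

\begin{proof}
The operator in part 1 is $(1\otimes_\nabla M)\sigma_1+(N\otimes1)\sigma_2$,
which $\varrho\otimes1$ carries to $X$ by Lemma~\ref{lem:eval}. The first claim
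of part 2 is Lemma~\ref{lem:product}. For the second, $w$ is a self-adjoint
unitary with
\[
w\sigma_1w=-\sigma_2,\qquad w\sigma_2w=-\sigma_1,\qquad w\sigma_3w=-\sigma_3.
\]
So $\varrho\otimes w$ carries $D$ to $w(X_2\sigma_1+X_1\sigma_2)w=-X$, and the
grading to $-\sigma_3$. Both algebras act trivially on the factor $\C^2$, so
Lemma~\ref{lem:eval} shows that their actions are intertwined.
\end{proof}

\subsection{The index pairings and the conductances}

We close by recalling from~\cite{BCR15} how the conductances enter. For a
projection $p$ over $\A$, Theorem~\ref{thm:main} and the associativity of the
product give
\[
[p]\hot_{\A}[X]=-\big([p]\hot_{\A}[\beta]\big)\hot_B[\Delta].
\]
Suppose that $p$ is the Fermi projection of a gapped Hamiltonian in $\A$. Then
the left side is the index that computes the Hall conductance in units of
$e^2/h$~\cite{BES94}. By Proposition~\ref{prop:ext}, the class
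$[p]\hot_{\A}[\beta]\in K_1(B)$ is the image of $[p]$ under the boundary map of
\eqref{eq:PV}. Its pairing with $[\Delta]$ involves only the edge, and is the
edge conductance of~\cite{BCR15} in the same units.

\section*{Appendix: Comparing with the singular trace construction}

In~\cite{BCR15} the module of $\beta$ is presented differently. It is the
separated completion $Z'$ of the span of the monomials
$\hV^{n_1-n_2}\hU^m\otimes S^{n_1}(S^*)^{n_2}$ in $\calT$, for the inner product
\[
(a\otimes R\mid a'\otimes R')=a^*a'\,\Psi(R^*R'),\qquad
\Psi(T)=\res_{s=1}\sum_{k\geq0}\langle e_k,Te_k\rangle(1+k^2)^{-s/2}.
\]
The actions of $\A$ and $B$ on $Z'$ come from multiplication in $\calT$, and
$N$ multiplies the monomial above by $n_1-n_2$.

Let $R=S^{l_1}(S^*)^{l_2}$ and $R'=S^{n_1}(S^*)^{n_2}$, and put $l=l_1-l_2$ and
$n=n_1-n_2$. For large $k$ we have $Re_k=e_{k+l}$ and $R'e_k=e_{k+n}$, so the
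diagonal entries of $R^*R'$ are eventually equal to $\delta_{l,n}$. Finitely
many terms do not affect the residue, and $\sum_k(1+k^2)^{-s/2}$ has residue $1$
at $s=1$. Hence $\Psi(R^*R')=\delta_{l,n}$, and
\[
\big(\hV^l\hU^m\otimes R\ \big|\ \hV^n\hU^{m'}\otimes R'\big)
=\delta_{l,n}\hU^{m'-m}=(z_l\hU^m)^*(z_n\hU^{m'}).
\]
So the map $t\mapsto q(t)\iota$, which sends $\hV^n\hU^m\otimes R'$ to
$z_n\hU^m$, preserves inner products and extends to a unitary $Z'\to Z$. It
intertwines the actions of $\A$ and $B$ because $q$ is a homomorphism and
$\hU\iota=\iota\hU$. It matches the two operators $N$ and the two connections,
which are given by the same formulas on monomials. Under this unitary,
\eqref{eq:op} and $\varrho$ become the action of $\Aop$ and the map $\varrho$
of~\cite{BCR15}. Theorem~\ref{thm:main} therefore contains both the product
formula~\cite[Lemma 3.1]{BCR15} and the main
theorem~\cite[Theorem 3.3]{BCR15} as they are stated there.

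\end{document}
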